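# The Eichler Commutation Relation through theta series with characteristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a positive definite even lattice of rank $2k$, and $p$ a prime not dividing its level. Walling wrote the image of the degree $n$ theta series $\theta(L)$ under the Hecke operator $T'_j(p^2)$ as an explicit combination of theta series of neighbours of $L$. We give a short proof, expanding both sides in the same averages of theta series with characteristics. One argument covers both signs of $\chi(p)$, the prime $2$, and all $j\le n$. We recover the eigenvalues of $T'_j(p^2)$ and $T(p)^2$ on $\theta(\operatorname{gen}L)$, and the vanishing of $\theta(L)|T'_j(p^2)$ for $\chi(p)=-1$, $j\ge k$. The vanishing previously asserted for $\chi(p)=1$, $j>k$ does not hold, and we give the correct formula there.

## §1. Introduction and statements of results

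At a good prime one can apply a Hecke operator to a Siegel theta series, or one can sum the series over the neighbours of the underlying lattice. The Eichler Commutation Relation converts one operation into the other.

Walling [14], [15] made this relation explicit in arbitrary degree. Our aim is a short proof of her formula (Theorem 2.3 of [15]). With $\varepsilon=\chi(p)$ and the notation explained below, it reads
$$\theta(L)|T'_j(p^2)=\sum_{q=0}^j v_q(j)\sum_{K_{j-q}}\theta(K_{j-q}),\tag{1}$$
where $K_m$ runs over the $m$-neighbours of $L$ and
$$v_q(j)=(-1)^q\prod_{i=0}^{q-1}\frac{(p^{k-n+i}-\varepsilon)(p^{k-j+i}+\varepsilon)}{p^{i+1}-1}.$$
Taking $\varepsilon=\pm1$ gives the two expressions for $v_q(j)$ in [15]. That paper assumes $n\le 2k$, and also $j\le k$ or $j<k$ according as $\varepsilon=1$ or $-1$. We prove (1) for all $n\ge1$ and $0\le j\le n$. It follows that $T'_j(p^2)$ multiplies $\theta(\operatorname{gen}L)$ by
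$$\lambda_j(p^2)=p^{j(k-n)+j(j-1)/2}\,\beta(n,j)\prod_{i=1}^j(p^{k-i}+\varepsilon).\tag{2}$$

We now fix notation. Let $L$ be a positive definite even $\mathbb Z$-lattice of rank $2k$, with bilinear form $B$, level $N$ and character $\chi$. Let $p\nmid N$ be a prime. Give $\overline L=L/pL$ the quadratic form $\frac12B(x,x)$ modulo $p$. Then $B$ is nondegenerate on $\overline L$, and $\overline L$ is hyperbolic exactly when $\varepsilon=1$.

For rows $x,y$ of vectors in $\mathbb QL$, write $B(x,y)$ for the matrix $(B(x_i,y_j))$. Matrices act on such rows from the right. A symmetric matrix is *even* if it is integral with even diagonal. With $\mathrm e\{*\}=\exp(\pi i\operatorname{Tr}(*))$ and $\tau$ in the Siegel upper half-space of degree $n$, put
$$\theta(L;\tau)=\sum_{x\in L^n}\mathrm e\{B(x,x)\tau\},\qquad \theta(\operatorname{gen}L)=\sum_{L'}\frac{\theta(L')}{o(L')}.$$
Here $L'$ runs over the classes in the genus of $L$, and $o(L')$ is the number of automorphisms of $L'$. An *$m$-neighbour* of $L$ is a lattice $K\in\operatorname{gen}L$ with
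$$pL\subseteq K\subseteq\tfrac1pL,\qquad [K:K\cap L]=[L:K\cap L]=p^m.$$
The last condition says that $p$ and $1/p$ each occur $m$ times as invariant factors of $K$ in $L$.

For $\gamma\in Sp_n(\mathbb Q)$ with lower blocks $(c\ \ d)$, set $(F|\gamma)(\tau)=\det(c\tau+d)^{-k}F(\gamma\tau)$. Let $\Gamma\subseteq Sp_n(\mathbb Z)$ be the subgroup where $c\equiv0$ and $\det d\equiv1\pmod N$. It fixes $\theta(K)$ for every $K\in\operatorname{gen}L$. With $\delta_\ell=\operatorname{diag}(pI_\ell,I_{n-\ell},p^{-1}I_\ell,I_{n-\ell})$, define
$$F|T_\ell(p^2)=\sum_\gamma F|\delta_\ell^{-1}\gamma,\qquad \gamma\in(\Gamma\cap\delta_\ell\Gamma\delta_\ell^{-1})\backslash\Gamma.$$
Let $\beta(m,r)=\prod_{i=0}^{r-1}(p^{m-i}-1)/(p^{i+1}-1)$, the number of $r$-dimensional subspaces of $\mathbb F_p^m$. The operators of [15] are
$$\widetilde T_j(p^2)=p^{j(k-n-1)}\sum_{\ell=0}^j\varepsilon^{j-\ell}\beta(n-\ell,j-\ell)\,T_\ell(p^2),$$
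$$T'_j(p^2)=\sum_{q=0}^j(-1)^qp^{q(q-1)/2}\beta(n-j+q,q)\,\widetilde T_{j-q}(p^2).$$
(The factor $\varepsilon^{j-\ell}$ is not printed in the definition in [15], but it is built into the Fourier coefficient formula used there, Theorem 1.1(b). For $n=1$ it makes $\widetilde T_1(p^2)$ the classical $T(p^2)$.)

Our only analytic input is the classical transformation law of theta series ([2]; see also Chapter 1 of [1]). Its case $X=0$ is the modularity of $\theta(L)$.

**Theorem 1.1.** *For $X=(a,b)$ with $a,b\in(\mathbb QL)^n$, put*
$$\theta[X](\tau)=\sum_{x\in a+L^n}\mathrm e\{B(x,x)\tau+2B(x,b)\},\qquad \sigma(X)=\mathrm e\{-B(a,b)\}.$$
*Then $\sigma(X)\,\theta[X]\big|\gamma=\sigma(X\gamma)\,\theta[X\gamma]$ for all $\gamma\in\Gamma$.*

The proof in [15] compares Fourier coefficients. This needs the coset representatives of [7], an enumeration of intermediate lattices, and a Reduction Lemma for arbitrary quadratic spaces over $\mathbb F_p$. The two signs are treated separately, and characteristic $2$ needs additional work.

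Our proof of (1) uses none of these. We cut $\theta(L)|\delta_\ell^{-1}$ and $\theta(K)$ into series $\theta[X]$ and average over $\Gamma$. Each surviving term can be moved by $\Gamma$ to a standard form that is indexed by a rank $r$. Propositions 2.1 and 2.2 then express both sides of (1) in the same functions $F_0,\dots,F_n$, with coefficients that count totally isotropic subspaces of nondegenerate spaces. Theorem 2.3 follows from the $q$-binomial theorem, and Corollary 2.4 gives (2). In §3 we treat large $j$ and $T(p)^2$. We do not discuss the supplementary statement on $T(p)$ itself in Theorem 3.4(a) of [15]. Three standard lemmas are proved in §4.

The idea of expanding in the $\theta[X]$ comes from the lattice model of the Weil representation, which Howe used for unramified dual pairs ([8]; see Chapter 5 of [10]). No result of that theory is needed. Neighbours go back to Kneser [9], and traces of theta series are studied in [3]. Other approaches to commutation relations use singular forms (Freitag [5]), parabolic Hecke rings (Andrianov [1]), or Satake transforms (Rallis [12]). Walling's method is extended to totally real fields in [6], and Andrianov's to Hermitian lattices in [4].

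## §2. The commutation relation and the eigenvalues of $T'_j(p^2)$

Give $\mathbb Z^{2n}$ and $\mathbb F_p^{2n}$ the standard basis $e_1,\dots,e_{2n}$ and the standard alternating form. Thus the rows of an $m\times2n$ matrix $R=(R_1\ R_2)$ have Gram matrix
$$\omega(R)=R_1\,{}^tR_2-R_2\,{}^tR_1.$$
Since $p\nmid N$, the group $\Gamma$ maps onto $Sp_n(\mathbb F_p)$. By Witt's theorem it is transitive on the totally isotropic subspaces of $\mathbb F_p^{2n}$ of each dimension. Put
$$s(r,m)=\prod_{i=r}^{m-1}\frac{(p^{n-i}-1)(p^{n-i}+1)}{p^{i-r+1}-1},\qquad
\varphi(r,m)=\prod_{i=r}^{m-1}\frac{(\varepsilon p^{k-i}-1)(\varepsilon p^{k-1-i}+1)}{p^{i-r+1}-1}.$$
By Lemma 4.1, these count the totally isotropic $m$-spaces containing a given totally isotropic $r$-space, in $\mathbb F_p^{2n}$ and in $\overline L$ respectively.

For $X\in(\frac1pL)^{2n}$, both $\sigma(X)$ and $\theta[X]$ depend only on $X$ modulo $2pL^{2n}$. So by Theorem 1.1, $\theta[X]$ is fixed by $\Gamma^*=\{\gamma\in\Gamma:\gamma\equiv I \bmod 2p^2\}$. For $f$ fixed by $\Gamma^*$, let $\operatorname{Av}f$ be the mean of $f|\gamma$ over the finite group $\Gamma/\Gamma^*$. Then $\operatorname{Av}(f|\gamma)=\operatorname{Av}f$ for $\gamma\in\Gamma$. For $0\le r\le n$, define
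$$F_r=s(0,r)\sum_w\operatorname{Av}\,\theta[(w_1/p,\dots,w_r/p,0,\dots,0)],$$
where $w=(w_1,\dots,w_r)$ runs over the linearly independent $r$-tuples in $\overline L$ with totally isotropic span. The choice of lifts to $L$ does not matter. If there are no such tuples, $F_r=0$.

**Proposition 2.1.** *For $0\le\ell\le n$,*
$$\theta(L)|T_\ell(p^2)=p^{\ell(\ell+1)/2-k\ell}\sum_{r=0}^\ell s(r,\ell)\,F_r.$$

*Proof.* Directly from the definitions,
$$\theta(L)|\delta_\ell^{-1}=p^{-k\ell}\sum_w\theta[(w/p,0)],$$
where $w$ runs over the elements of $\overline L^{\,n}$ whose last $n-\ell$ entries vanish. By Lemma 4.2(b), the sum defining $T_\ell(p^2)$ has $p^{\ell(\ell+1)/2}s(0,\ell)$ terms. Hence
$$\theta(L)|T_\ell(p^2)=p^{\ell(\ell+1)/2-k\ell}\,s(0,\ell)\sum_w\operatorname{Av}\,\theta[(w/p,0)].$$

For $S$ integral and symmetric, the translation $\tau\mapsto\tau+pS$ multiplies $\theta[(w/p,0)]$ by $\mathrm e\{B(w,w)S/p\}$. So the average vanishes unless $B(w,w)/p$ is even, that is, unless $w$ has totally isotropic span.

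Regard the remaining $w$ as $2k\times n$ matrices over $\mathbb F_p$, and group them by their row space $W$, a subspace of the span of $e_1,\dots,e_\ell$. If $\dim W=r$, choose $U\in SL_n(\mathbb Z)$ carrying $W$ to the span of $e_1,\dots,e_r$. Then $\operatorname{diag}(U,{}^tU^{-1})\in\Gamma$ takes $\theta[(w/p,0)]$ to $\theta[(wU/p,0)]$, and $wU$ runs over the tuples defining $F_r$, padded with zeros. Thus each of the $\beta(\ell,r)$ spaces $W$ of dimension $r$ contributes $F_r/s(0,r)$ to the sum on $w$.

Finally, counting nested pairs of totally isotropic subspaces gives $s(0,\ell)\beta(\ell,r)=s(0,r)s(r,\ell)$. $\square$

The sum over neighbours has an expansion of the same shape.

**Proposition 2.2.** *For $0\le m\le n$,*
$$\sum_{K_m}\theta(K_m)=p^{m(m-1)/2-nm}\sum_{r=0}^m\varphi(r,m)\,F_r.$$

*Proof.* We use Lemma 4.2(a). The image of $pK_m$ in $\overline L$ is a totally isotropic $m$-space $C$. Fix $C$, and let $L_C$ be the preimage of $C^\perp$ in $L$. The neighbours belonging to $C$ are
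$$K(Z)=L_C+\operatorname{span}_{\mathbb Z}(z_Z),\qquad z_Z=u/p+u'Z,$$
with $Z$ running over the alternating $m\times m$ matrices modulo $p$. Here $u,u'\in L^m$, the row $u$ lifts a basis of $C$, and $B(u,u')\equiv I\pmod p$. Also $K(Z)\cap L=L_C$.

Let $R=(R_1\ R_2)$ be an integral $m\times2n$ matrix. The entries of $pz_Z$ lie in $L_C$, which pairs integrally with $K(Z)+L$. So $\theta[z_ZR]$ depends only on $R$ modulo $p$. As $R_1$ varies modulo $p$, the cosets $z_ZR_1+L^n$ partition $(K(Z)+L)^n$. An element $x$ of this set lies in $K(Z)^n$ exactly when $B(x,z_Z)$ is integral, and summing over $R_2$ detects this condition. Therefore
$$\theta(K(Z))=p^{-nm}\sum_{R\bmod p}\theta[z_ZR].$$

For $x\in z_ZR_1+L^n=z_0R_1+L^n$, the matrix $B(x,u')-{}^tR_1/p$ is integral. Hence
$$\theta[z_ZR]=\mathrm e\{2\,{}^tR_1ZR_2/p\}\,\theta[z_0R].$$
Since $\operatorname{Tr}({}^tR_1ZR_2)\equiv\sum_{i<i'}Z_{ii'}\,\omega(R)_{ii'}\pmod p$, summing over $Z$ gives
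$$\sum_Z\theta(K(Z))=p^{m(m-1)/2-nm}\sum_{\substack{R\bmod p\\ \omega(R)\equiv0}}\theta[z_0R].\tag{3}$$

As $K(0)$ is even, $B(z_0,z_0)=Y+{}^tY$ with $Y$ integral. So $\sigma(z_0R)=(-1)^{\operatorname{Tr}(Y\omega(R))}$, which is unchanged when $R$ is replaced by $R\gamma$ with $\gamma\in\Gamma$. Theorem 1.1 therefore gives $\theta[z_0R]\,|\,\gamma=\theta[z_0R\gamma]$.

Now apply $\operatorname{Av}$ to (3), which leaves the left side unchanged. Group the $R$ by their row space $W$, a totally isotropic subspace of $\mathbb F_p^{2n}$. If $\dim W=r$, choose $\gamma\in\Gamma$ carrying $W$ to the span of $e_1,\dots,e_r$. Then $R\gamma\equiv(R'\ 0)$, where $R'$ runs over the $m\times r$ matrices of rank $r$ over $\mathbb F_p$. So $w=uR'$ runs over the independent $r$-tuples in $C$. There are $s(0,r)$ choices of $W$, whence
$$\sum_Z\theta(K(Z))=p^{m(m-1)/2-nm}\sum_{r=0}^m s(0,r)\sum_{\substack{w\in C^r\\ \text{independent}}}\operatorname{Av}\,\theta[(w/p,0,\dots,0)].$$
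When we sum over $C$, each tuple in the definition of $F_r$ occurs $\varphi(r,m)$ times. $\square$

To compare the two propositions, put
$$\alpha=\varepsilon p^{k-n},\qquad g(r,j)=\prod_{i=r}^{j-1}(p^{n-i}-1),\qquad h(r,j)=\prod_{i=r}^{j-1}(1+\varepsilon p^{k-1-i}).$$
Note that $g(r,\ell)g(\ell,j)=g(r,j)$ for $r\le\ell\le j$, and likewise for $h$. We use the $q$-binomial theorem in the following form (Lemma 4.3):
$$\sum_{a+b=t}P_a(x,y)P_b(y,z)=P_t(x,z),\qquad\text{where } P_t(x,y)=\prod_{i=0}^{t-1}\frac{x-p^iy}{p^{i+1}-1}.\tag{4}$$

**Theorem 2.3.** *Formula (1) holds for all $n\ge1$ and $0\le j\le n$.*

*Proof.* Write $S_\ell=p^{\ell(k-n-1)}T_\ell(p^2)$ and $E_r=p^{r(r-1)/2-nr}F_r$. Since $p^{r(r-1)/2-nr}=\prod_{i=0}^{r-1}p^{i-n}$, the two propositions say that
$$\theta(L)|S_\ell=\sum_{r\le\ell}g(r,\ell)P_{\ell-r}(1,-p^{r-n})E_r,\qquad
\sum_{K_m}\theta(K_m)=\sum_{r\le m}h(r,m)P_{m-r}(\alpha,p^{r-n})E_r.$$
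The definitions in §1 read
$$\widetilde T_i(p^2)=\sum_{\ell\le i}g(\ell,i)P_{i-\ell}(\alpha/p,0)S_\ell,\qquad
T'_j(p^2)=\sum_{i\le j}g(i,j)P_{j-i}(0,1)\widetilde T_i(p^2),$$
$$v_{j-m}(j)=h(m,j)P_{j-m}(1,\alpha).\tag{5}$$
By (4), $T'_j(p^2)=\sum_{\ell\le j} g(\ell,j)P_{j-\ell}(\alpha/p,1)S_\ell$. By (4) again, the left and right sides of (1) are
$$\sum_{r\le j}g(r,j)P_{j-r}(\alpha/p,-p^{r-n})E_r
\qquad\text{and}\qquad
\sum_{r\le j}h(r,j)P_{j-r}(1,p^{r-n})E_r.$$
The coefficients of $E_r$ agree factor by factor, because
$$(p^{n-i}-1)(\alpha/p+p^{i-n})=(1+\varepsilon p^{k-1-i})(1-p^{i-n})\qquad(r\le i<j).\qquad\square$$

**Corollary 2.4.** *For $0\le j\le n$ we have $\theta(\operatorname{gen}L)|T'_j(p^2)=\lambda_j(p^2)\,\theta(\operatorname{gen}L)$, with $\lambda_j(p^2)$ as in (2).*

*Proof.* We average over the genus in the usual way, as in [14]. By Lemmas 4.1 and 4.2(a), the number of $m$-neighbours of any lattice in $\operatorname{gen}L$ is
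$$\nu_m=p^{m(m-1)/2}\varphi(0,m)=h(0,m)P_m(\varepsilon p^k,1).$$
Let lattices $L_a$ on $\mathbb QL$ represent the classes of the genus, and let $c_{ab}$ count the $m$-neighbours of $L_a$ isometric to $L_b$. Then $c_{ab}\,o(L_b)$ counts the isometries $\rho$ of $\mathbb QL$ for which $\rho L_b$ is an $m$-neighbour of $L_a$. The neighbour relation is symmetric, so replacing $\rho$ by $\rho^{-1}$ gives $c_{ab}\,o(L_b)=c_{ba}\,o(L_a)$. Hence
$$\sum_{a,b}\frac{c_{ab}}{o(L_a)}\theta(L_b)=\sum_{a,b}\frac{c_{ba}}{o(L_b)}\theta(L_b)=\nu_m\,\theta(\operatorname{gen}L).$$
So by Theorem 2.3, $\theta(\operatorname{gen}L)$ is an eigenform. By (4) and (5), its eigenvalue is
$$\sum_{m=0}^jv_{j-m}(j)\,\nu_m=h(0,j)P_j(\varepsilon p^k,\alpha)=\lambda_j(p^2).\qquad\square$$

## §3. The operators $T'_j(p^2)$ for large $j$, and $T(p)^2$

Since Theorem 2.3 holds for every $j\le n$, it also decides when the image vanishes.

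**Theorem 3.1.** *Let $0\le j\le n$. Then $\theta(L)|T'_j(p^2)=0$ if and only if $\chi(p)=-1$ and $j\ge k$.*

*Proof.* Suppose $\varepsilon=-1$ and $j\ge k$. As $\overline L$ is not hyperbolic, $m$-neighbours exist only for $m\le k-1$. For these $m$, the factor of $h(m,j)$ with $i=k-1$ is zero. By (5), every term on the right of (1) vanishes.

In general, the constant term of the right side of (1) is $\sum_mv_{j-m}(j)\nu_m=\lambda_j(p^2)$. By (2), this is nonzero in all other cases. $\square$

**Remark.** Theorem 3.3 of [15] also asserts vanishing for $\chi(p)=1$, $j>k$, and the assertion reappears in Corollary 5.4(b) of [6]. It should be replaced by (1). The proof of Proposition 3.1 of [15] keeps only the terms with $t\le k-r_0-\ell$, in the notation used there, but for $\chi(p)=1$ the other terms need not vanish.

As an independent check, take $k=1$, $n=2$, $\chi(p)=1$. By Theorem 1.1(b) of [15], the constant terms of $\theta(L)|\widetilde T_1(p^2)$ and $\theta(L)|\widetilde T_2(p^2)$ are $p+3+2/p$ and $3+4/p+2/p^2$. Since $T'_2=\widetilde T_2-\widetilde T_1+p$, the constant term of $\theta(L)|T'_2(p^2)$ is $2(p+1)/p^2$, in agreement with (2).

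Let $T(p)$ be normalised as in [7] and [15]. We use two standard facts about its action on forms of weight $k$, level $N$ and character $\chi$. First, $T(p)^2$ is a linear combination of the $T_\ell(p^2)$, $0\le\ell\le n$. This is because the integral symplectic similitudes of multiplier $p^2$ make up the double cosets of the $p\delta_\ell^{-1}$; compare Proposition 5.1 of [7]. Second, by Theorem 6.1 of [7], $T(p)$ multiplies the constant term by $\sum_{m=0}^n\beta(n,m)p^{m(m-1)/2}\alpha^m$.

**Theorem 3.2.** *For every $n\ge1$,*
$$\theta(\operatorname{gen}L)|T(p)^2=\prod_{i=1}^n(p^{k-i}+\varepsilon)^2\;\theta(\operatorname{gen}L).$$

*Proof.* The $T'_j(p^2)$ and the $T_\ell(p^2)$ are related by an invertible triangular matrix. So the first fact and Corollary 2.4 show that $\theta(\operatorname{gen}L)$ is an eigenform for $T(p)^2$. Its constant term is nonzero, so the eigenvalue is the square of the sum in the second fact. By (4) with $(x,y,z)=(1,0,-\alpha)$, that sum is $\prod_{i=0}^{n-1}(1+\alpha p^i)=\varepsilon^n\prod_{i=1}^n(p^{k-i}+\varepsilon)$. $\square$

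## §4. Lemmas on isotropic subspaces, neighbours and $q$-binomial sums

**Lemma 4.1.** *Let $r\le m$. A totally isotropic $r$-space in $\mathbb F_p^{2n}$ lies in $s(r,m)$ totally isotropic $m$-spaces. The corresponding number in $\overline L$ is $\varphi(r,m)$.*

*Proof.* The totally isotropic $(i+1)$-spaces containing a totally isotropic $i$-space $U$ correspond to the isotropic lines of $U^\perp/U$. In the symplectic case there are $(p^{2(n-i)}-1)/(p-1)$ of these. In $\overline L$, the space $U^\perp/U$ is nondegenerate of dimension $2(k-i)$, and is hyperbolic exactly when $\overline L$ is. It therefore has $(p^{k-i}-\varepsilon)(p^{k-1-i}+\varepsilon)/(p-1)$ isotropic lines, in any characteristic (Chapter 11 of [13]).

The product over $r\le i<m$ counts the complete chains from the given $r$-space up to a totally isotropic $m$-space. Each such $m$-space ends $\prod_{i=1}^{m-r}(p^i-1)/(p-1)$ chains. $\square$

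**Lemma 4.2.** (a) *If $K$ is an $m$-neighbour of $L$, the image of $pK$ in $\overline L$ is a totally isotropic $m$-space. Given such a space $C$, let $L_C$ be the preimage of $C^\perp$ in $L$. There are $u,u'\in L^m$, with $u$ lifting a basis of $C$ and $B(u,u')\equiv I\pmod p$, such that the $m$-neighbours belonging to $C$ are*
$$K(Z)=L_C+\operatorname{span}_{\mathbb Z}(u/p+u'Z),$$
*one for each alternating $m\times m$ matrix $Z$ modulo $p$. Moreover $K(Z)\cap L=L_C$.*

(b) $[\Gamma:\Gamma\cap\delta_\ell\Gamma\delta_\ell^{-1}]=p^{\ell(\ell+1)/2}s(0,\ell)$.

*Proof.* Let $M$ be $L$ or $\mathbb Z^{2n}$, and write $B$ for its form in either case. Suppose that $B$ is integral on a lattice $K\subseteq\frac1pM$ with $[K:K\cap M]=[M:K\cap M]=p^m$. The image $C$ of $pK$ in $M/pM$ has dimension $m$. The preimage $M_C$ of $C^\perp$ contains $K\cap M$ and has index $p^m$ in $M$, so $M_C=K\cap M$.

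Choose $u\in M^m$ lifting a basis of $C$, and $u'\in M^m$ with $B(u,u')\equiv I\pmod p$. Then $u'$ gives a basis of $M/M_C$, and $K$ meets each $u_i/p+M$ in one coset of $M_C$. Hence
$$K=K(Z):=M_C+\operatorname{span}_{\mathbb Z}(u/p+u'Z)$$
for a unique $m\times m$ matrix $Z$ modulo $p$.

(a) A neighbour is even, so its space $C$ is totally isotropic. Conversely, let $C$ be totally isotropic, and choose $u,u'$ as above. The entries of $u+pu'Z$ lie in $L_C$. So every $K(Z)$ lies between $pL$ and $\frac1pL$, meets $L$ in $L_C$, and contains $L_C$ with index $p^m$.

Since $B(L_C,K(Z))\subseteq\mathbb Z$, the lattice $K(Z)$ is even exactly when the Gram matrix of $u/p+u'Z$ is even. Modulo even matrices, this Gram matrix is
$$\tfrac1p\left(\tfrac1pB(u,u)+Z+{}^tZ\right).$$
As $B(u,u)/p$ is even, some integral $Z$ makes this zero. Replacing $u$ by $u+pu'Z$, we may assume that $B(u,u)/p^2$ is even. Then $K(Z)$ is even exactly when $(Z+{}^tZ)/p$ is even. This says that $Z$ is alternating modulo $p$ (skew, with zero diagonal), also when $p=2$.

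It remains to see that an even $K(Z)$ lies in $\operatorname{gen}L$. It agrees with $L$ away from $p$ and has the same determinant. At $p$ both lattices are therefore even and unimodular, hence maximal among the even lattices on $\mathbb Q_pL$. Any two such maximal lattices are isometric (91:2 of [11]).

(b) Take $M=\mathbb Z^{2n}$, $u=(e_1,\dots,e_\ell)$ and $u'=(e_{n+1},\dots,e_{n+\ell})$, and let $C$ be the span of $u$ modulo $p$. Then $K(0)=M\delta_\ell^{-1}$. As $p\nmid N$, its stabiliser in $\Gamma$ is $\Gamma\cap\delta_\ell\Gamma\delta_\ell^{-1}$, so we must count its orbit. By transitivity, the orbit is distributed equally over the $s(0,\ell)$ totally isotropic $\ell$-spaces.

A member of the orbit belonging to $C$ is some $K(Z)$. The Gram matrix $(Z-{}^tZ)/p$ of $u/p+u'Z$ must be integral, so $Z$ is symmetric modulo $p$. Conversely, for $Z$ integral and symmetric, put $S=\operatorname{diag}(Z,0)$. Then $\left(\begin{smallmatrix}I&pS\\0&I\end{smallmatrix}\right)\in\Gamma$ carries $K(0)$ to $K(Z)$. Thus exactly $p^{\ell(\ell+1)/2}$ members belong to $C$. $\square$

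**Lemma 4.3 ($q$-binomial theorem).** *Identity (4) holds for all $x,y,z$ and all $t\ge0$.*

*Proof.* Comparing coefficients shows that $f_{x,y}(T)=\sum_{t\ge0}P_t(x,y)T^t$ is the only formal power series $f$ with constant term $1$ satisfying
$$f(pT)=\frac{1+xT}{1+yT}\,f(T).$$
Hence $f_{x,y}f_{y,z}=f_{x,z}$. $\square$
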